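# MINIMAX RATES FOR NONPARAMETRIC CHANGE-POINT ESTIMATION UNDER A CORRELATION BOUND

Claude

*Autonomous unpublished manuscript*

The marginal law of a sequence changes once, by an amount $b$ measured through a family of functions, and the only information on the dependence is a bound $r(l)$ on correlations at lag $l$. For $r(l)\asymp l^{-\rho}$, $\rho<1$, Ben Hariz, Wylie and Zhang located the change to within about $(H^2/b^2)^{1/\rho}$ observations, where $H$ is a bracketing number. We show that the exact worst-case order for their estimator is $(H/b^2)^{1/\rho}$. We then construct an estimator with error $b^{-2/\rho}$. In general it needs the brackets, and must need them, but for the Kolmogorov–Smirnov distance it uses only ranks. For that distance we determine the minimax tail probability up to constants, for every nonincreasing $r$. For a change of fixed size, the $1/n$ rate is attainable if and only if $\sum r(l)/l<\infty$.

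## 1. Introduction

A standard nonparametric estimator of a change-point maximizes a distance between the empirical measures on the two sides of a candidate split. For independent data this goes back to Carlstein [4] and Dümbgen [5]. More recently, Madrid Padilla, Yu, Wang and Rinaldo [11] showed that, for independent data, changes of Kolmogorov–Smirnov (KS) size $b$ can be located to within $b^{-2}$ observations, up to logarithms. Under long-range dependence, changes in location have been studied by Horváth and Kokoszka [6], Kokoszka and Leipus [8], Ben Hariz and Wylie [1] and Betken [3].

The closest work is that of Ben Hariz, Wylie and Zhang [2], who assume that correlations are $O(l^{-\rho})$ and allow nonstationary dependence. Write $H$ for the bracketing number of the family defining the distance. Their Theorem 2 bounds the error, counted in observations, by
$$O_p\big([H(\varepsilon_nb_n)/b_n]^{2/\bar\rho}\big),\qquad \varepsilon_n\to0,\quad \bar\rho=\min(\rho,1-\epsilon). \tag{1.1}$$
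For a fixed change this is the $1/n$ rate. Together with Nie, they later considered change-points near the ends of the sample [13] and more general long-range dependence [14].

One would like to delete $H$ from (1.1). We show that for the estimator of [2] it can be replaced by its square root, and by nothing smaller. A different estimator removes it from the rate altogether and is minimax. For the KS distance and $\rho<1$ the comparison is as follows.

| | Condition on $b$ | Error |
|---|---|---|
| Bound of [2], at best | $b\gg n^{-\rho/4}$ | $b^{-4/\rho}$ |
| Same estimator, exact order | $b\gg n^{-\rho/3}$ | $b^{-3/\rho}$ |
| New estimator, minimax | $b\gg n^{-\rho/3}$ (necessary) | $b^{-2/\rho}$ |

Our bounds are nonasymptotic and allow any decay of the correlations. They show that $\sum r(l)/l<\infty$ is the exact condition for the $1/n$ rate. This series is familiar from Lyons's strong laws for weakly correlated variables [10]. We have not been able to compare our hypotheses with those of [14], and we claim no priority for the sufficiency half of this criterion.

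## 2. Main results

Let $X_1,\dots,X_n$ take values in a measurable space, with $\mathscr L(X_i)=P$ for $i\le\tau$ and $\mathscr L(X_i)=Q$ for $i>\tau$. We assume $an\le\tau\le(1-a)n$ for a fixed $a\in(0,1/4]$. The laws may depend on $n$. Given a family $\mathcal F$ of functions, put
$$\|\nu\|=\sup_{f\in\mathcal F}|\nu(f)|,\qquad \Delta=P-Q,\qquad T_k=\sum_{i\le k}\delta_{X_i}-\frac kn\sum_{i\le n}\delta_{X_i}.$$
Suprema are assumed measurable. Let $N\le\|\cdot\|$ be a possibly random seminorm, let $0\le\gamma<1$ and let $w(t)=[t(1-t)]^\gamma$. The estimator of [2] is $\hat\tau/n$, where $\hat\tau$ is the smallest maximizer of
$$N(D_k),\qquad D_k=\frac{T_k}{n\,w(k/n)},\qquad 1\le k<n .$$

Fix a nonincreasing sequence $r(l)\ge0$ with $r(0)=1$.

**ASSUMPTION 1.** For all $g$ in a class $\mathcal G\supseteq\mathcal F$ and all $i,j$,
$$\operatorname{Var}g(X_i)\le1,\qquad |\operatorname{corr}(g(X_i),g(X_j))|\le r(|i-j|).$$
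A correlation with a constant is taken to be zero.

**ASSUMPTION 2.** There is a finite nonincreasing function $H$ such that, for each $\varepsilon>0$, the family $\mathcal F$ is covered by at most $H(\varepsilon)$ brackets $[g^-,g^+]$ with $g^\pm\in\mathcal G$ and $P(g^+-g^-)\vee Q(g^+-g^-)\le\varepsilon$.

The dependence enters through
$$v(m)=\frac1m\sum_{l=0}^{m-1}r(l),\qquad V(m,n)=\sum_{l=0}^{n-1}\frac{r(l)}{\max(m,l+1)} .$$
For an interval $I$ of indices, let $S_I=\sum_{i\in I}(\delta_{X_i}-\mathscr L(X_i))$, and write $S_k=S_{[1,k]}$. Our upper bounds use Assumption 1 only through its consequence
$$\mathbb E\,S_I(g)^2\le2|I|^2v(|I|),\qquad g\in\mathcal G. \tag{2.1}$$
The proof of (1.1) in [2] also uses such a bound for the brackets, since it is applied there to their centers and half-widths.

**EXAMPLE 1.** Let $\mathcal F=\mathcal G$ consist of the constants $0,1$ and the indicators of the half-lines $(-\infty,x)$ and $(-\infty,x]$. The quantiles of $(P+Q)/2$ give $H(\varepsilon)\le C/\varepsilon$ for $\varepsilon\le1$. The KS and $L^p$ norms of [2, 4] satisfy $N\le\|\cdot\|$.

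**EXAMPLE 2.** On $\{-1,1\}^{K+1}$, let $\mathcal F=\mathcal G$ consist of the functions $f_j(x)=(2+x_0+x_j)/4$, $1\le j\le K$. Here we can take $H\equiv K$.

The positive constants $c,C$ depend at most on $a$, $\gamma$ and the exponent $\alpha$ below. We start with the estimator of [2].

**THEOREM 1.** *Let Assumptions 1 and 2 hold. For $b>0$ and an integer $1\le m\le n$, put $p=\mathbb P(|\hat\tau-\tau|\ge m,\ N(\Delta)\ge b)$.*

(i) *With $\bar v_j=\big(\sum_{l=0}^j\sqrt{2^{-l}v(2^{j-l})}\big)^2$,*
$$p\le \frac{CH(cb)}{b^2}\sum_{1\le 2^j\le2n}\Big[\mathbb 1_{2^j\ge m}+(2^j/n)^{2-2\gamma}\Big]\bar v_j .$$

(ii) *Suppose that $0\le f\le1$ for $f\in\mathcal F$ and that $H(\varepsilon)\le A\varepsilon^{-\alpha}$ for $\varepsilon\le1$, where $\alpha>0$ and $(2+\alpha)(1-\gamma)>1$. Then*
$$p\le CA\,b^{-2-\alpha}\,V(m,n).$$

**COROLLARY 1.** *Let Assumptions 1 and 2 hold with $r(l)=O(l^{-\rho})$, $0<\rho<1$, and let $\mathbb P(N(\Delta)\ge b_n)\to1$. If*
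$$H(cb_n)\,b_n^{-2}\big[n^{-\rho}(1+\mathbb 1_{\rho=2-2\gamma}\log n)+n^{2\gamma-2}\big]\to0,$$
*then $\hat\tau-\tau=O_p\big([H(cb_n)/b_n^2]^{1/\rho}\big)$.*

Thus the bracketing number is replaced by its square root in both the hypothesis and the conclusion of [2, Theorem 2].

We next define the new estimator. It computes one estimate for each of many functions and takes a weighted median. Put $k^\circ=\lfloor n/2\rfloor$ and $\hat d=T_{k^\circ}/n$.

*Search for one function.* Let $J=\lceil\log_2n\rceil$ and $k_J=0$. For $j=J-1,\dots,0$, let $k_j$ be the smallest maximizer of $\operatorname{sign}(\hat d(f))\,T_k(f)$ over
$$k\in\{k_{j+1}+i2^j:\ i=-2,\dots,2\}\cap[0,n].$$
Set $k(f)=k_0$.

*Choice of functions.* Let $t\in2^{\mathbb Z}$ satisfy $\|\hat d\|/8<t\le\|\hat d\|/4$. We use a family $(f_u)_{u\in\mathcal U}$ and a measure $\mu$ on $\mathcal U$, in one of two settings.

* **(a) Known brackets.** The $f_u$ are the lower endpoints of the brackets of size $t/2$ in Assumption 2, and $\mu$ is counting measure. This setting covers finite families, and brackets built from any known norm that dominates those of $L^1(P)$ and $L^1(Q)$.
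* **(b) Half-lines, with $P,Q$ unknown.** Here $\mu$ is Lebesgue measure on $(0,1)$. We take $f_u=\mathbb 1_{(-\infty,x)}+\kappa\mathbb 1_{\{x\}}$, with $x$ and $\kappa\in[0,1]$ chosen so that $\sum_if_u(X_i)=nu$.

*Aggregation.* Let $\tilde\tau$ be the smallest median of $u\mapsto k(f_u)$ under the measure
$$(|\hat d(f_u)|-t)_+^2\,\mu(du).$$
If $t$ is undefined or this measure vanishes, put $\tilde\tau=k^\circ$. The construction does not involve $r$, $b$ or $a$.

Searches with few evaluations of a cumulative sum were used for computational reasons by Kovács et al. [9]. Here the search serves to avoid a maximal inequality. The weights are designed to stay close to deterministic ones, in the spirit of reproducible algorithms [7].

**THEOREM 2.** *Let Assumptions 1 and 2 hold, and let $\|\Delta\|\ge b>0$ and $1\le m\le n$. In setting* (a),
$$\mathbb P(|\tilde\tau-\tau|\ge m)\le C\,\frac{V(m,n)+H(cb)\,v(n)}{b^2}.$$
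*In setting* (b) *the same bound holds with $1/b$ in place of $H(cb)$.*

For the lower bounds, let $\mathcal M$ be the set of all laws of $(X_1,\dots,X_n)$ with $n/4\le\tau\le3n/4$ and $\|\Delta\|\ge b$ that satisfy Assumption 1.

**THEOREM 3.** *Let $0<b\le2^{-10}$ and $1\le m\le n/32$. Consider Example 2, or Example 1 with $K=1/b$. There is an absolute constant $c>0$ such that the following hold for every $r$.*

(i) *Every estimator $\check\tau$ satisfies*
$$\sup_{\mathcal M}\mathbb P(|\check\tau-\tau|\ge m)\ge c\min\Big\{1,\frac{V(m,n)+Kv(n)}{b^2}\Big\}.$$

(ii) *For $N=\|\cdot\|$ and every $\gamma$,*
$$\sup_{\mathcal M}\mathbb P(|\hat\tau-\tau|\ge m)\ge c\min\Big\{1,\frac{K\,V(m,n)}{b^2}\Big\}.$$

In both examples, Theorems 2 and 3(i) determine the minimax tail probability up to absolute constants. Theorem 3(ii) shows that the rate in Corollary 1 is sharp. We record two further consequences.

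**COROLLARY 2.** *Let $b$, $r$ and $H$ not depend on $n$. If $\sum_{l\ge1}r(l)/l<\infty$, Assumptions 1 and 2 hold and $\mathbb P(N(\Delta)\ge b)\to1$, then $\hat\tau-\tau=O_p(1)$. If the series diverges, then in the setting of Theorem 3 there are $m_n\to\infty$ such that*
$$\liminf_{n}\ \inf_{\check\tau}\ \sup_{\mathcal M}\mathbb P(|\check\tau-\tau|\ge m_n)>0 .$$

**COROLLARY 3.** *In Example 1, let $r(l)\asymp l^{-\rho}$ with $\rho>0$, and let $b=b_n\to0$. Put*
$$\Gamma(x)=x^{1/\rho}\ \ (\rho<1),\qquad \Gamma(x)=x\log x\ \ (\rho=1),\qquad \Gamma(x)=x\ \ (\rho>1).$$
*Then $\tau/n$ can be estimated consistently, uniformly over $\mathcal M$, if and only if $v(n)=o(b^3)$. In that case the worst-case error in probability of the KS estimator $\hat\tau$, with $\gamma<2/3$, has exact order $\Gamma(b^{-3})$. The minimax order is $\Gamma(b^{-2})$, and $\tilde\tau$ attains it.*

Finally, for a general family the knowledge assumed in setting (a) cannot be dropped.

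**PROPOSITION 1.** *Let $\mathcal F$ be the coordinate functions on $[-1,1]^{\mathbb N}$. Let $K\ge3$ and $1\le m\le n/32$ be integers with $Kr(2m)\ge1$, and let $r(n)>0$. For every estimator $\check\tau$ there is a law satisfying Assumptions 1 and 2, with $H(\varepsilon)=K(1+1/\varepsilon)$ and $\|\Delta\|\ge1/4$, under which $\mathbb P(|\check\tau-\tau|\ge m)\ge1/4$.*

For $r(l)\asymp l^{-\rho}$ with $\rho<1$, this forces an error of order $K^{1/\rho}$, which is the rate in Corollary 1.

**REMARK 1.** Theorem 1(i) holds with $H\equiv1$, and without Assumption 2, if $N(\nu)\le\sum_fd(f)|\nu(f)|$ for weights $d(f)>0$ with sum at most one. Indeed, take this sum as $\|\cdot\|$ in the proof. Minkowski's inequality gives $\mathbb E\|S_I\|^2\le2|I|^2v(|I|)$, so no brackets are needed. Theorem 3(i) with $K=1$ shows that the rate $b^{-2/\rho}$ of [2, Theorem 1] is minimax for $\rho<1$.

**REMARK 2.** For $\rho\ge1$ in Example 2, our upper and lower rates for $\hat\tau$ differ by a squared logarithm. There is no such gap in the minimax bounds or in Corollary 3. All lower bounds concern the worst case under Assumption 1, and $\hat\tau$ may do better in narrower models.

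## 3. Proofs

The sequence $v(m)$ is nonincreasing, $mv(m)$ is nondecreasing, and $1/n\le v(n)\le v(m)\le V(m,n)$ for $m\le n$. Moreover, with $j\ge0$ throughout,
$$\sum_{m/6\le2^j\le2n}v(2^j)\le CV(m,n),\qquad \sum_{m\le2^j\le n/8}v(2^j)\ge cV(m,n), \tag{3.1}$$
the second inequality holding for $m\le n/32$. To see this, exchange the sums over $j$ and $l$, and use that the summands of $V$ are nonincreasing in $l$.

Put $\Lambda(k)=\min(k,\tau)-k\tau/n$. Then
$$T_k=\Lambda(k)\Delta+S_k-(k/n)S_n. \tag{3.2}$$
The slope of $\Lambda$ lies in $[a,1]$ to the left of $\tau$ and in $[-1,-a]$ to the right. Also $a/3\le\Lambda(k^\circ)/n\le1/4$.

We need three lemmas. The first is dyadic chaining of Rademacher–Menshov type (compare [12]), with coarser brackets on shorter blocks. Let $M_I$ be the maximum of $\|S_{I'}\|$ over subintervals $I'$ of $I$.

**LEMMA 1.** *If $|I|\le2^j$ and $\varepsilon>0$, then*
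$$\mathbb P(M_I\ge\varepsilon2^j)\le C\varepsilon^{-2}H(\varepsilon/16)\,\bar v_j .$$
*Under the conditions of Theorem 1*(ii), *this probability is at most $CA\varepsilon^{-2-\alpha}v(2^j)$.*

PROOF. For $0\le l\le j$, cut $I$ into at most $2^l$ consecutive blocks of length $2^{j-l}$, the last possibly shorter. Take brackets of size $\varepsilon_l=2^{l/2}\varepsilon/16$. Let $Z_l$ be the maximum of $|S_B(g)|$ over these blocks $B$ and the bracket endpoints $g$. If $g^-\le f\le g^+$, then
$$S_B(g^-)-|B|\varepsilon_l\le S_B(f)\le S_B(g^+)+|B|\varepsilon_l .$$
Together with (2.1), this gives
$$\|S_B\|\le Z_l+2^{j-l}\varepsilon_l,\qquad \mathbb EZ_l^2\le4^{j+1}\,2^{-l}v(2^{j-l})H(\varepsilon_l).$$
Every subinterval of $I$ is a disjoint union of blocks, at most two from each level. Hence $M_I\le\varepsilon2^{j-1}+2\sum_lZ_l$. The inequalities of Minkowski and Markov yield
$$\mathbb P(M_I\ge\varepsilon2^j)\le C\varepsilon^{-2}\Big(\sum_{l=0}^j\sqrt{2^{-l}v(2^{j-l})H(\varepsilon_l)}\Big)^2,$$
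and the first bound follows.

For the second, $\|S_B\|\le|B|$, so we may replace $Z_l$ by zero when $\varepsilon_l\ge1$. For the other levels we use $2^{-l}v(2^{j-l})\le v(2^j)$ and $H(\varepsilon_l)\le CA\varepsilon^{-\alpha}2^{-l\alpha/2}$, and sum a geometric series. □

The second lemma analyzes the search.

**LEMMA 2.** *Let $g^-\le g\le g^+$ be nonrandom, with $g^\pm$ satisfying* (2.1). *Suppose that $\delta=|\Delta(g)|>0$ and $P(g^+-g^-)\vee Q(g^+-g^-)\le a\delta/24$. Outside an event of probability at most $CV(m,n)/\delta^2$, we have $|k(f)-\tau|<m$ for all $f\in[g^-,g^+]$.*

PROOF. By symmetry assume $\Delta(g)>0$. Let $j_0\ge0$ be minimal with $6\cdot2^{j_0}>m$. Let $\mathcal B$ consist of $(0,n]$, $(0,k^\circ]$ and, for $j_0\le j<J$, the blocks $(i2^j,(i+1)2^j]$ contained in $(0,n]\cap(\tau-2^{j+2},\tau+2^{j+2}]$. There are at most eight blocks for each $j$.

By (2.1), (3.1) and Chebyshev's inequality, outside an event of the stated probability,
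$$|S_B(g^\pm)|\le a\delta|B|/24\qquad\text{for all }B\in\mathcal B .$$
The average of $f(X_i)$ over each such $B$ is then within $a\delta/12$ of the average of $\mathbb Eg(X_i)$. So for $B=(k,k']\in\mathcal B$,
$$\big|T_{k'}(f)-T_k(f)-\delta(\Lambda(k')-\Lambda(k))\big|\le a\delta|B|/6 .$$
It follows that $\hat d(f)>0$. It also follows that $T_k(f)$ has a positive increment across each block of $\mathcal B$ to the left of $\tau$, and a negative increment across each block to the right.

We claim that $|k_j-\tau|<2^j$ for $j_0\le j\le J$. This is clear for $j=J$. If it holds for $j+1$, the candidates at level $j$ are the multiples of $2^j$ in an interval containing $\tau$, and the blocks between them belong to $\mathcal B$. A candidate $k\le\tau-2^j$ is beaten by $k+2^j$, and a candidate $k\ge\tau+2^j$ is beaten by $k-2^j$. This proves the claim.

If $j_0=0$, then $k(f)=\tau$. Otherwise the remaining steps move the estimate by less than $2^{j_0+1}$, so $|k(f)-\tau|<3\cdot2^{j_0}\le m$. □

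The third lemma builds the laws for the lower bounds. It inserts a misleading pattern with small probability, while preserving the marginals and the correlation bound exactly. Let $\pi$ be a probability measure, $\varphi$ a function and $\psi_U$ a random function such that, for some $\lambda>0$ and all $f\in\mathcal F$,
$$\pi(\varphi)=\pi(\psi_U)=0,\quad|\varphi|\le1,\quad|\psi_U|\le\tfrac14,\quad\mathbb E\,[\pi(\psi_Uf)]^2=\lambda\,[\pi(\varphi f)]^2. \tag{3.3}$$

**LEMMA 3.** *Assume* (3.3) *and $0\le f\le1$ for $f\in\mathcal F$. Let $\pi_i\ge\pi/2$, $i\le n$, be probability measures. Let $I_1,\dots,I_q$ be disjoint subintervals of $I_0=[1,n]$, and let $s^j\in[-1,1]^n$ vanish off $I_j$. Let $p_1,\dots,p_q\ge0$ satisfy*
$$p_0:=\sum_{j\ge1}p_j\le\tfrac18,\qquad \lambda p_j\|s^j\|_\infty^2\le2^{-10}v(|I_j|)\quad(0\le j\le q).$$
*Then there is a law with marginals $\pi_i$ that satisfies Assumption 1 with $\mathcal G=\mathcal F$ and is bounded below, as a measure, by*
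$$\sum_{j\ge1}p_j\,\mathbb E\bigotimes_{i=1}^n\big(\pi_i+(s_i^0+s_i^j)\psi_U\pi\big).$$

PROOF. We first construct vectors that cancel the unwanted covariance. Extend an interval $I$ to $2^h<2|I|$ points. Draw $G\in\{0,\dots,h\}$ with $\mathbb P(G\ge l)=r(2^l-1)$. Give independent uniform signs to the dyadic blocks of length $2^G$, and let $\zeta_i$ be the sign at $i$. If the smallest dyadic block containing $i$ and $i'$ has length $2^l$, then
$$\Sigma_{ii'}:=\mathbb E\zeta_i\zeta_{i'}=r(2^l-1)\le r(|i-i'|).$$
All rows of $\Sigma$ have the same average, namely
$$\kappa=2^{-h}\Big(1+\sum_{l=1}^h2^{l-1}r(2^l-1)\Big)\ge\tfrac12v(2^h)\ge\tfrac14v(|I|).$$
Thus $\eta_i=\zeta_i-2^{-h}\sum_{i'}\zeta_{i'}$ is centered, with $|\eta_i|\le2$ and $\mathbb E\eta_i\eta_{i'}=\Sigma_{ii'}-\kappa$.

Do this independently for each $I_j$, obtaining $\eta^j$, $\Sigma^j$ and $\kappa_j$. Put $z_j=(16\lambda p_j/\kappa_j)^{1/2}$, so that $z_j\|s^j\|_\infty\le1/4$. With independent uniform signs $\sigma,\sigma'$, draw the whole vector of functions $(\xi_i)_{i\le n}$ from the mixture
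$$\xi_i=\begin{cases}(\sigma s_i^0+\sigma's_i^j)\psi_U&\text{with probability }4p_j,\quad 1\le j\le q,\\ \sum_{j\ge1}z_js_i^j\eta_i^j\,\varphi&\text{with probability }1/4,\\ z_0s_i^0\eta_i^0\,\varphi&\text{with probability }1/4,\\ 0&\text{otherwise.}\end{cases}$$
Given $\xi$, let the $X_i$ be independent with laws $\pi_i+\xi_i\pi$. These are probability measures because $|\xi_i|\le1/2$ and $\pi(\xi_i)=0$. Since $\mathbb E\xi_i=0$, the marginals are $\pi_i$. The case $\sigma=\sigma'=1$ gives the lower bound on the law.

For $i\ne i'$,
$$\operatorname{cov}(f(X_i),f(X_{i'}))=[\pi(\varphi f)]^2\sum_{j\ge0}s_i^js_{i'}^j\Big[4\lambda p_j+\tfrac14z_j^2(\Sigma^j_{ii'}-\kappa_j)\Big].$$
The last bracket equals $z_j^2\Sigma_{ii'}^j/4$, and at most two terms of the sum are nonzero. So the covariance is at most $r(|i-i'|)\operatorname{Var}_\pi(f)/32$ in absolute value. Finally, $\pi_i\ge\pi/2$ implies $\operatorname{Var}_{\pi_i}f\ge\frac12\operatorname{Var}_\pi f$. □

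### 3.1. Proof of Theorem 1

We begin with the seminorm argument of [2, Section 4.2]. By (3.2), $D_k=h_k\Delta+B_k$, where
$$h_k=\frac{\Lambda(k)}{nw(k/n)},\qquad B_k=\frac{S_k-(k/n)S_n}{nw(k/n)} .$$
We have $h_\tau\ge a/2$. For $k\le\tau$, the ratio $q_k=h_k/h_\tau$ is at most $(k/\tau)^{1-\gamma}$, and a symmetric bound holds for $k\ge\tau$. Hence $1-q_k\ge(1-\gamma)|k-\tau|/n$. The identity
$$D_k=(B_k-B_\tau)+(1-q_k)B_\tau+q_kD_\tau$$
shows that $N(D_k)\ge N(D_\tau)$ implies
$$\|B_k-B_\tau\|\ge(1-q_k)\big(h_\tau N(\Delta)-2\|B_\tau\|\big). \tag{3.4}$$

Consider the event on which
$$\begin{aligned}\|S_k\|\vee\|S_n-S_{n-k}\|&\le\varepsilon n^{1-\gamma}k^\gamma&&\text{for }1\le k\le n,\\ \|S_k-S_\tau\|&\le\varepsilon|k-\tau|&&\text{for }|k-\tau|\ge m.\end{aligned} \tag{3.5}$$
On this event $\|B_k\|\le C\varepsilon$ for every $k$. For $k>n/2$, this follows on writing the numerator as $(1-k/n)S_n-(S_n-S_k)$. Furthermore,
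$$\|B_k-B_\tau\|\le C\varepsilon|k-\tau|/n\qquad\text{for }|k-\tau|\ge m .$$
If $|k-\tau|>an/2$, this follows from the previous bound. Otherwise it follows from (3.5), because $1/w$ is bounded and Lipschitz on $[a/2,1-a/2]$. Take $\varepsilon=cb$ with $c$ small. Then (3.5) and $N(\Delta)\ge b$ rule out (3.4) for all $|k-\tau|\ge m$.

It remains to bound the probability that (3.5) fails. Group the values of $k$, respectively $|k-\tau|$, into ranges $(2^{j-1},2^j]$.

* A failure in the first line implies $M_I\ge\frac\varepsilon2(n/2^j)^{1-\gamma}2^j$ for some $2^j\le2n$.
* A failure in the second line implies $M_I\ge\frac\varepsilon22^j$ for some $m\le2^j\le2n$.

In each case $I$ is one of two fixed intervals of length at most $2^j$. The first bound of Lemma 1 now gives (i). The second gives
$$p\le CAb^{-2-\alpha}\sum_{2^j\le2n}\Big[\mathbb 1_{2^j\ge m}+(2^j/n)^{(2+\alpha)(1-\gamma)}\Big]v(2^j).$$
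Part (ii) follows from (3.1) and $v(2^j)\le2(n/2^j)v(n)$. □

### 3.2. Proof of Theorem 2

Let $d=\Lambda(k^\circ)\Delta/n$ be the mean of $\hat d$, and put $\beta=\|d\|\ge ab/3$. Brackets of size $\beta/8$ and (2.1) give
$$\mathbb P(\|\hat d-d\|\ge\beta/2)\le CH(\beta/8)\,v(n)/\beta^2 .$$
Outside this event, $\beta/16<t<3\beta/8$. This leaves at most three values of $t$, so by a union bound it suffices to analyze the estimator with $t$ fixed at one of them.

We shall find nonrandom numbers $d_u$ such that, with $\omega_u=(|d_u|-t)_+^2$ and $W=\int\omega\,d\mu$,
$$\mathbb E(\hat d(f_u)-d_u)^2\le Cv(n), \tag{3.6}$$
$$\mathbb P(|k(f_u)-\tau|\ge m)\le CV(m,n)/b^2\quad\text{whenever }\omega_u>0, \tag{3.7}$$
$$\mu(\mathcal U)/W\le CH(cb)/b^2. \tag{3.8}$$
In setting (b), the right side of (3.8) is to be read as $C/b^3$.

These three bounds imply the theorem. Let $\hat\omega_u=(|\hat d(f_u)|-t)_+^2$ and $\mathcal E=\{u:|k(f_u)-\tau|\ge m\}$. By Fubini's theorem and Markov's inequality, outside an event of the required probability,
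$$\int(\hat d(f_u)-d_u)^2\,d\mu\le W/25,\qquad\int_{\mathcal E}\omega\,d\mu\le W/25 .$$
Since $|\sqrt{\hat\omega_u}-\sqrt{\omega_u}|\le|\hat d(f_u)-d_u|$, the triangle inequality in $L^2(\mu)$ gives
$$\int\hat\omega\,d\mu\ge16W/25,\qquad\int_{\mathcal E}\hat\omega\,d\mu\le4W/25 .$$
Thus $\mathcal E$ carries at most a quarter of the weight, and $|\tilde\tau-\tau|<m$. No independence between the weights and the searches is needed.

*Setting* (a). Take $d_u=d(f_u)$. Then (3.6) follows from (2.1). If $\omega_u>0$, then $|\Delta(f_u)|\ge t\ge cb$, so (3.7) is Lemma 2 with $g^\pm=g=f_u$. The bracket cover gives $\max_u|d_u|\ge\beta-t/2$. Hence $W\ge\beta^2/16$, while $\mu(\mathcal U)\le H(t/2)$. This proves (3.8).

*Setting* (b). The functions $\mathbb 1_{(-\infty,x)}+\kappa\mathbb 1_{\{x\}}$ are totally ordered pointwise. Each is a convex combination of two members of $\mathcal F$, and so satisfies (2.1). Let $\bar P=(\tau P+(n-\tau)Q)/n$, and note that $P,Q\le\bar P/a$. For $0<u<1$, let $g_u$ be a function of this form with $\bar P(g_u)=u$. Put $g_u=0$ for $u\le0$ and $g_u=1$ for $u\ge1$. Take $d_u=d(g_u)$.

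The difference $f_u-g_u$ has constant sign, so
$$|\hat d(f_u)-\hat d(g_u)|\le\frac1n\sum_i|f_u(X_i)-g_u(X_i)|=\frac{|S_n(g_u)|}n .$$
Together with (2.1), this proves (3.6).

Suppose $\omega_u>0$, so that $\delta=|\Delta(g_u)|\ge cb$. Apply Lemma 2 with $g=g_u$ and $g^\pm=g_{u\pm\varepsilon}$, where $\varepsilon=a^2\delta/48$. By the total ordering, $g^-\le f_u\le g^+$ whenever $|S_n(g^\pm)|<n\varepsilon$. The latter condition fails with probability at most $Cv(n)/b^2$, so (3.7) follows.

Finally, $u\mapsto d_u$ is $(1/a)$-Lipschitz and $\sup_u|d_u|=\beta\le1$. Hence $|d_u|\ge3\beta/4$ on a subinterval of $(0,1)$ of length $a\beta/4$. This gives $W\ge c\beta^3$, and (3.8) follows. □

### 3.3. Proof of Theorem 3

Write $\Phi(f)=4\pi(\varphi f)$ and $\Psi_u(f)=\pi(\psi_uf)$. In both examples we can arrange (3.3) with $\lambda\le Cb^2/K$, together with the following property:
$$\begin{gathered}0\le\Phi\le1\ \text{ and }\ 0\le\Psi_u\le32b,\ \text{ and for }u\text{ in a set }\mathcal U_0\text{ with }\mathbb P(U\in\mathcal U_0)\ge\tfrac12,\\ \text{both upper bounds are attained at the same }f\in\mathcal F.\end{gathered} \tag{3.9}$$

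In Example 2, let $\pi$ be uniform, $U$ uniform on $\{1,\dots,K\}$, $\varphi=x_0$ and $\psi_u=128bx_u$. Then $\Phi\equiv1$ and $\Psi_u(f_j)=32b\mathbb 1_{j=u}$.

In Example 1, let $\pi$ and $U$ be uniform on $[0,1]$, and identify a half-line with its endpoint. For $x\in[0,1]$ set
$$\Phi(x)=\min(4x,1,4-4x),\qquad\Psi_u(x)=\Phi(x)\big(32b-\tfrac18\operatorname{dist}(x-u,\mathbb Z)\big)_+ .$$
Take $\varphi=\Phi'/4$, $\psi_u=\Psi_u'$ and $\mathcal U_0=[1/4,3/4]$. Then $|\psi_u|\le128b+1/8\le1/4$. By periodicity, $\mathbb E\Psi_U(x)^2$ equals an absolute constant times $b^3\Phi(x)^2$.

*The term $Kv(n)$ in* (i). Let $\tau_1=\lceil n/4\rceil$ and $\tau_2=\lfloor3n/4\rfloor$. For $\{\tau,\tau'\}=\{\tau_1,\tau_2\}$ and $u\in\mathcal U_0$, take $P=(1+\psi_u)\pi$ and $Q=\pi$, with the change at $\tau$. Apply Lemma 3 with
$$s^0=0,\qquad I_1=[1,n],\qquad s_i^1=\mathbb 1_{i\le\tau'},\qquad p_1=\min\{1/8,\,2^{-10}v(n)/\lambda\}.$$
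Average over $u$, using the law of $U$ conditioned on $\mathcal U_0$. For either value of $\tau$, the averaged law is at least
$$\frac{p_1}2\,\mathbb E\bigotimes_i\big(1+\mathbb 1_{i\le\tau_1}\psi_{U_1}+\mathbb 1_{i\le\tau_2}\psi_{U_2}\big)\pi,$$
where $U_1,U_2$ are independent with that conditional law. Since $\tau_2-\tau_1\ge2m$, no estimate is at distance less than $m$ from both points. The worst-case probability is therefore at least $p_1/4\ge c\min\{1,Kv(n)/b^2\}$.

*The term $V(m,n)$ in* (i). From now on $P=(1+4b\varphi)\pi$ and $Q=\pi$, so that $\|\Delta\|=b$. In this step only, we use (3.3) with $\psi_U=4b\varphi$ and $\lambda=16b^2$.

Let $\mathcal L$ be the set of powers of two in $[m,n/8]$, and put $L_*=\max\mathcal L$. Let $\tau-\lceil n/4\rceil$ be uniform on $\{0,\dots,4L_*-1\}$. For $L\in\mathcal L$, obtain $\tau^L$ by flipping the binary digit of weight $2L$ in this number. Define
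$$I_L=\begin{cases}(\tau+L,\tau+2L]&\text{if }\tau^L>\tau,\\ (\tau-2L,\tau-L]&\text{if }\tau^L<\tau,\end{cases}\qquad s^L=\operatorname{sign}(\tau^L-\tau)\,\mathbb 1_{I_L}.$$
For a given $\tau$ these intervals are disjoint. Apply Lemma 3 with $s^0=0$ and with $p_L$ proportional to $v(L)$, of total
$$p_0=\min\Big\{\tfrac18,\ 2^{-10}\lambda^{-1}\sum_{L\in\mathcal L}v(L)\Big\}.$$

The $L$th component is the same product law for $\tau$ and for $\tau^L$. Its factors are $P$ up to $\min(\tau,\tau^L)$, then $L$ copies of $Q$, then $L$ copies of $P$, and then $Q$ to the end. The map $\tau\mapsto\tau^L$ is an involution and $|\tau-\tau^L|\ge2m$. So the error probability, averaged over $\tau$, is at least $\sum_Lp_L/2=p_0/2$. By (3.1), this is at least $c\min\{1,V(m,n)/b^2\}$. Part (i) follows.

*Part* (ii). For independent observations, not necessarily identically distributed, we have $\mathbb EM_I^2\le CK|I|$ in both examples. In Example 2, apply Doob's inequality to each function. In Example 1, symmetrize, order the sample and apply Doob's inequality to get $\mathbb E\|S_I\|^2\le C|I|$, and then apply it again in time.

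Let $A=C_0\sqrt K$ with $C_0$ a large absolute constant, and put $m_0=\lceil100A^2/b^2\rceil$. If $m_0>n/32$, then $Kv(n)/b^2\ge c$, and (i) gives the result. If $m<m_0\le n/32$, the result for $m_0$ implies the result for $m$, because $KV(m_0,n)/b^2\ge K/(m_0b^2)\ge c$. We may therefore assume $m\ge m_0$.

Take $\tau=\lceil n/2\rceil$ and $e=A/(b\sqrt n)\le1/10$. We apply Lemma 3 with the $\psi_U$ of (3.9) and with $s_i^0=e\mathbb 1_{i\le\tau}$. For $L\in\mathcal L$ we take
$$I_L=(\tau+L,\tau+2L],\qquad s^L=\mathbb 1_{(\tau+L,\,\tau+3L/2]}-\mathbb 1_{(\tau+3L/2,\,\tau+2L]} .$$
Since $\lambda e^2\le C/n\le Cv(n)$, the condition on $s^0$ holds whenever $p_0$ is below a small absolute constant. By (3.1), we can thus choose $p_L$ proportional to $v(L)$ with
$$p_0\ge c\min\{1,KV(m,n)/b^2\}.$$
It suffices to show that, under the product component indexed by $L$ and $u\in\mathcal U_0$, we have $|\hat\tau-\tau|\ge L$ with probability at least $1/2$.

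Work under this component. Put $k^*=\tau+3L/2$ and $R_k=T_k-\mathbb ET_k$. If $C_0$ is large enough, then with probability at least $1/2$,
$$\|R_k\|\le A\sqrt n,\qquad\|R_{k^*}-R_k\|\le A\sqrt L\qquad\text{for all }|k-\tau|<L .$$
Assume these bounds and fix such a $k$. Because $s^L$ sums to zero,
$$T_k(f)=\big(b\Phi(f)+e\Psi_u(f)\big)\Lambda(k)+R_k(f).$$
Here $\Lambda(k)\ge n/8$, so $32be\Lambda(k)\ge4A\sqrt n$. By (3.9),
$$\|T_k\|\ge(b+32be)\Lambda(k)-A\sqrt n>A\sqrt n .$$
Let $f$ maximize $|T_k(f)|$. The last two displays force $T_k(f)>0$ and $\Psi_u(f)\ge16b$. Therefore
$$T_{k^*}(f)-T_k(f)\ge\frac L2\Psi_u(f)-\frac{5L}2\big(b+e\Psi_u(f)\big)-A\sqrt L\ge\frac32bL-A\sqrt L>0 .$$
Also $w(k^*/n)\le w(k/n)$, since $k^*$ is farther from $n/2$ than $k$ is. Thus $\|D_{k^*}\|>\|D_k\|$ for every $|k-\tau|<L$, as required. □

### 3.4. Proof of Proposition 1

Let $\tau_1=\lceil n/2\rceil$, $\tau_2=\tau_1+2m$ and $\{\tau,\tau'\}=\{\tau_1,\tau_2\}$. Put $s_i=\mathbb 1_{i\le\tau'}-\mathbb 1_{i\le\tau}$. Choose an integer $L$ with $L^{-2}\le r(n)$, and let $g(y)=\min(y/L,1)$. Give each coordinate $k$ labels $j_k\in\{1,\dots,K\}$ and $y_k\in\{0,1,\dots\}$, with some $y_k\ge L$.

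Draw $U$ uniformly from $\{1,\dots,K\}$, and an independent uniform sign $\sigma$. Given these, let $Z_i,Z_i^0,Z_i^1$, $i\le n$, be independent signs with respective means
$$0,\qquad\tfrac12\mathbb 1_{i\le\tau},\qquad\tfrac12(\mathbb 1_{i\le\tau}+\sigma s_i).$$
With $e_k=\mathbb 1_{j_k=U}$, define the coordinates of $X_i$ by
$$X_{ik}=\tfrac12\big[Z_i+g(y_k+e_k)Z_i^{e_k}\big].$$
The law of $X_i$ depends only on whether $i\le\tau$. A coordinate with $y_k\ge L$ shows that $\|\Delta\|\ge1/4$.

Each coordinate has variance in $[1/4,1]$, and its conditional mean given $(U,\sigma)$ is $\frac14g(y_k+e_k)(\mathbb 1_{i\le\tau}+\sigma e_ks_i)$. Hence, for $i\ne i'$,
$$|\operatorname{corr}(X_{ik},X_{i'k})|\le\tfrac14\big(L^{-2}+K^{-1}|s_is_{i'}|\big)\le r(|i-i'|).$$

Group the coordinates by $j_k$ and $\lfloor g(y_k)/\varepsilon\rfloor$. There are at most $K(1+1/\varepsilon)$ groups, and two coordinates in one group differ almost surely by at most $\varepsilon/2$. So each group lies in a bracket $[x_k-\varepsilon/2,x_k+\varepsilon/2]$, redefined as $[-1,1]$ on a $(P+Q)$-null set. Both assumptions therefore hold.

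Now choose all labels independently, with $j_k$ uniform and $\mathbb P(y_k\ge l)=(K-1)^{-l}$. Almost surely some $y_k\ge L$. Given $U$, the pairs $(e_k,y_k+e_k)$ are i.i.d., and for each $l\ge1$ the values $(0,l)$ and $(1,l)$ are equally likely. When $y_k+e_k=0$, the coordinate involves neither $Z^0$ nor $Z^1$. The averaged law of the data is thus invariant under exchanging $Z^0$ and $Z^1$.

On $\{\sigma=1\}$, this exchange is the exchange of $\tau$ and $\tau'$. The averaged laws for $\tau_1$ and $\tau_2$ therefore share a component of mass $1/2$. So some choice of $\tau$ and of the labels has error probability at least $1/4$. □

### 3.5. Proofs of the corollaries

For Corollary 1, we have $\bar v_j=O(2^{-j\rho})$. The sum in Theorem 1(i) is therefore
$$O\big(m^{-\rho}+n^{-\rho}(1+\mathbb 1_{\rho=2-2\gamma}\log n)+n^{2\gamma-2}\big),$$
which gives the claim.

For Corollary 2, the Cauchy–Schwarz inequality gives $\bar v_j\le C\sum_{l\le j}2^{-l/2}v(2^{j-l})$. If $\sum r(l)/l<\infty$, then $\sum_j\bar v_j<\infty$ by (3.1). In Theorem 1(i), let $n\to\infty$, using dominated convergence, and then let $m\to\infty$. If the series diverges, then $V(m,n)\to\infty$ for each fixed $m$. We can then choose $m_n\to\infty$ with $m_n\le n/32$ and $V(m_n,n)\ge1$ for large $n$, and apply Theorem 3(i).

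For Corollary 3, we have $V(m,n)\asymp v(m)$ for $m\le n$. This is of order $m^{-\rho}$, $m^{-1}\log(2m)$ or $m^{-1}$ in the three cases, so $v(m)\asymp1/x$ exactly when $m\asymp\Gamma(x)$. The consistency criterion follows from Theorems 2 and 3(i) with $m$ proportional to $n$. The upper rates follow from Theorem 1(ii) with $\alpha=1$ and from Theorem 2. The matching lower rates follow from Theorem 3. □
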